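# Channel assignment without meeting in the middle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalik and Socała used the meet-in-the-middle method to solve Channel Assignment with $n$ vertices and weights at most $\ell$ in time $O(n^2(2\sqrt{\ell+1})^n)$. We give a simpler proof, in which the algorithm is a single breadth-first search. Each state of the search can be described either from the coloured vertices or from the uncoloured ones, and one of the two descriptions is always short. The proof gives the better bound $O(n^2(\sqrt{\ell}+\sqrt{\ell+1})^n)$, and the counting version follows by counting walks in the same graph.

## 1. Introduction

Let $V=\{1,\dots,n\}$ and let $\ell\ge1$ be an integer. Every pair of distinct vertices has a weight $w(u,v)=w(v,u)\in\{0,\dots,\ell\}$. An assignment $c$ of positive integers, called *colours*, to some of the vertices is *proper* if
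$$|c(u)-c(v)|\ge w(u,v)$$
for all distinct coloured vertices $u,v$. The $\ell$-bounded Channel Assignment problem asks for a proper assignment $c:V\to\{1,\dots,s\}$ whose *span* $s$ is as small as possible. The case $\ell=1$ is graph colouring.

**Previous results.** In the table, $O^*$ hides polynomial factors.

| Source | Time |
|---|---|
| McDiarmid [7] | $O^*((2\ell+1)^n)$ |
| Král' [6] | $O^*((\ell+2)^n)$ |
| Cygan and Kowalik [3] | $O^*((\ell+1)^n)$ |
| Kowalik and Socała [5, Theorem 3] | $O(n^2(2\sqrt{\ell+1})^n)$ |

The last bound is the main theorem of [5]. That paper also counts the proper assignments of span $s$, at the cost of a further factor $s$ [5, Lemma 5 and Theorem 8]. I know of no other proof of these two results and of no later improvement. The separate hardness result in [5] concerns a different problem and is not treated here.

**What is new.** We prove both results, in a stronger form, by one short self-contained argument.

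> **Theorem.** Let $\beta=\sqrt{\ell}+\sqrt{\ell+1}$.
>
> (a) A proper assignment of minimum span can be found deterministically in time $O(n^2\beta^n)$.
>
> (b) Given $s\ge1$, the number $P(s)$ of proper assignments $V\to\{1,\dots,s\}$ can be computed with $O(sn\beta^n)$ further additions of integers not exceeding $(s+1)^n$.

The implied constants do not depend on $\ell$. As in [5], a memory access or an operation on an address or a colour takes unit time. The number of proper assignments with largest colour exactly $s$ is $P(s)-P(s-1)$, where $P(0)=0$.

Since $\beta<2\sqrt{\ell+1}$, the theorem implies Theorems 3 and 8 of [5]. For every fixed $\ell\ge3$ it is exponentially better than all the bounds in the table. For example, at $\ell=3$ the base drops from $4$ to $2+\sqrt3<3.74$. For $\ell\le2$ the bound of [3] remains better.

## 2. The proof

We write $[\varphi]=1$ if the statement $\varphi$ is true, and $[\varphi]=0$ otherwise.

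### Assignments are walks

Build an assignment in rounds $t=1,2,\dots$. In round $t$, offer colour $t$ to the vertices $1,\dots,n$ in turn. A vertex may always *pass*. It may *take* the colour if it is still uncoloured and the assignment stays proper. A *run* is a finite sequence of such choices, starting with nothing coloured.

Every proper $c:V\to\{1,\dots,s\}$ is produced by exactly one run of $s$ rounds: vertex $v$ takes in round $c(v)$ and passes otherwise.

Stop a run just before the turn of vertex $i$ in round $t$. Let $X$ be the set of coloured vertices and let $c$ be their assignment. The next colour to be offered to a vertex $v$ is $t_v=t+[v<i]$. For $v\notin X$, define the *delay*
$$d(v)=\max\bigl(\{0\}\cup\{c(u)+w(u,v)-t_v: u\in X\}\bigr).\tag{1}$$
Call $(i,d)$ the *state* of the run. The state determines $X$, because the domain of $d$ is $V\setminus X$.

All colours used so far are at most $t=t_i$. Hence $i$ may take if and only if $i\notin X$ and $d(i)=0$. Whatever $i$ chooses, its turn increases $t_i$ by one and changes no other $t_v$. This also holds when $i=n$. So by (1) the delays change as follows.

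- **Pass.** If $i\notin X$, replace $d(i)$ by $\max\{d(i)-1,\,0\}$.
- **Take.** Delete $i$ from the domain of $d$. Replace each remaining $d(v)$ by $\max\{d(v),\ w(i,v)-[v<i]\}$.

In both cases $i$ then advances cyclically to the next vertex.

Let $H$ be the directed graph whose nodes are the states of all runs, with one arc for each allowed choice. The allowed choices and the resulting states depend only on the current state. Therefore runs correspond one-to-one to walks in $H$ from the initial state $S=(1,\mathbf 0)$, where $\mathbf 0$ is the zero function on $V$.

A run consists of complete rounds and colours every vertex exactly when it ends in the state $F=(1,\varnothing)$, where $\varnothing$ is the empty function. Thus:

> $(*)$ The length of every walk from $S$ to $F$ is a multiple of $n$. The walks of length $sn$ correspond one-to-one to the proper assignments $V\to\{1,\dots,s\}$.

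### There are few states

> **Lemma.** For each $i$, there are at most $\beta^n$ states $(i,d)$.

*Proof.* Fix also the coloured set $X$. We bound the number of possible functions $d$ in two ways.

*From the uncoloured side.* In (1) we have $c(u)\le t$, so $0\le d(v)\le \ell-[v<i]$. The number of possible $d$ is therefore at most
$$A_X=\prod_{v\notin X}\bigl(\ell+[v\ge i]\bigr).$$

*From the coloured side.* For $u\in X$, define the *age* $a(u)=\min\{t-c(u),\,\ell\}$. Then
$$d(v)=\max\bigl(\{0\}\cup\{w(u,v)-a(u)-[v<i]: u\in X\}\bigr).$$
Indeed, if $t-c(u)\le\ell$, the term for $u$ is the same as in (1), and otherwise both terms are at most $0$. So the ages determine $d$, whatever $t$ is. They lie in $\{0,\dots,\ell\}$. Moreover $a(u)\ne0$ for $u\ge i$, since such a vertex has not yet been offered colour $t$. The number of possible $d$ is therefore at most
$$B_X=\prod_{u\in X}\bigl(\ell+[u<i]\bigr).$$

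Now use $\min\{A_X,B_X\}\le\sqrt{A_XB_X}$ and sum over $X$. The number of states $(i,d)$ is at most
$$\sum_{X\subseteq V}\sqrt{A_XB_X}
=\prod_{v\in V}\Bigl(\sqrt{\ell+[v\ge i]}+\sqrt{\ell+[v<i]}\Bigr)=\beta^n.\qquad\square$$

### The algorithm

(a) Run breadth-first search from $S$, generating $H$ by the two rules above. By the lemma there are at most $n\beta^n$ states. Each has at most two successors. A successor is computed in time $O(n)$, and it is looked up or inserted in a trie of visited states in time $O(n)$. So the search takes time $O(n^2\beta^n)$.

The search reaches $F$, because $c(v)=v\ell$ is proper. By $(*)$, the choices along a shortest path from $S$ to $F$ give a proper assignment of minimum span.

(b) For $m=0,1,\dots,sn$, compute the number of walks of length $m$ from $S$ to each state, by adding the previous counts along the arcs. All walks of a given length end in states with the same $i$, so each step takes $O(\beta^n)$ additions. A run of a given length is determined by the partial assignment it produces, so no count exceeds $(s+1)^n$. By $(*)$, the final count at $F$ is $P(s)$. $\blacksquare$

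*Implementation note.* Use one trie for each $i$, and store $d$ as a word of length $n$ over the letters $0,\dots,\ell$ and "coloured". Each trie node has an array of $\ell+2$ children. To keep the time per operation independent of $\ell$, leave these arrays uninitialised, as in [1, Exercise 2.12]. Number the nodes as they are created, and let each record its parent and its letter. An array entry is then valid exactly when it names an existing node with the right parent and letter.

## 3. Comparison with the original proof, and credit

Kowalik and Socała prove their main theorem in two stages.

1. They establish, by an exchange argument, a recurrence for the minimum span of a subset subject to lower bounds on its colours [5, Lemma 1].
2. They show that the optimum can be assembled from two half-size subproblems [5, Lemma 2]. One inequality splits an optimal assignment at its median vertex and reflects the lower half. The other glues two partial solutions together, and requires a check that the result is proper.

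For counting they need a second recurrence, two further tables and a second gluing lemma that prevents double counting [5, Section 4].

The proof above has no exchange argument, splitting, reflection or gluing. Correctness holds because the walks are the assignments themselves, and for the same reason nothing is counted twice. The square root comes from the inequality $\min\{A,B\}\le\sqrt{AB}$ in the analysis, and the algorithm does nothing to obtain it.

Several ingredients come from earlier work. Delays are a variant of the lower-bound functions of [5], and the passage from ages to delays is essentially the map $f\mapsto\overline f$ of that paper. Its counting algorithm also breaks ties by vertex order. Remembering only the most recent colours is standard in this area [3, 4]. Advancing one site at a time is a familiar device in transfer-matrix computations. Bounding the information that crosses a cut from either side is familiar from, for example, boolean-width [2].

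The contribution here is the observation that both descriptions bound the states of one forward search. This makes meeting in the middle unnecessary and also gives the smaller base $\sqrt\ell+\sqrt{\ell+1}$.
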